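\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{ques}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fail}{Fail}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\begin{center}
{\Large\bfseries The Exponents at Which Harbourne's Containment Fails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a radical ideal $I$ of big height $h$, Harbourne's containment $I^{(hr-h+1)}\subseteq I^r$ is known to hold for all large $r$. Grifo asked whether, once it holds for one exponent, it holds for all larger ones. We answer this question in the negative and show that finiteness is the only restriction: over $\C$, for every $h\ge3$, every finite set of integers $r\ge2$ is the exact set of exponents at which the containment fails for some ideal. In characteristic $p>0$ and every dimension $h\ge2$, we prove that the containment holds for all finite sets of points if and only if $r$ is a power of $p$. Both results come from degree bounds for polynomials with high-order zeros on a twisted grid with one point removed.

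\vskip 6pt
\noindent\textbf{Mathematics Subject Classification (2020):} 13A15 (primary); 14N20, 13A35, 05E40 (secondary)\\[5pt]
\textbf{Keywords:} Symbolic powers; containment problem; multiplicity of polynomial zeros; punctured grids; Lagrange inversion
\end{abstract}

\section{Introduction}

Let $I$ be a radical ideal in a polynomial ring over an algebraically closed field. Its symbolic power $I^{(k)}$ consists of the polynomials that vanish to order at least $k$ on the zero set of $I$. The containment problem asks how large $k$ must be to ensure $I^{(k)}\subseteq I^r$. The classical answer \cite{ELS,HH} depends only on the \emph{big height} of $I$, the largest height of a minimal prime.

\begin{Theorem}[Ein, Lazarsfeld and Smith, 2001; Hochster and Huneke, 2002]\label{ELS}
If $I$ has big height $h$, then $I^{(hr)}\subseteq I^r$ for all $r\ge1$.
\end{Theorem}

Harbourne \cite{Primer} conjectured that $hr$ can be replaced by $hr-h+1$. We record the exceptions in the \emph{failure set}
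\[
\Fail(I)=\{r\ge1:\ I^{(hr-h+1)}\not\subseteq I^r\},
\]
which never contains $1$. Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST} disproved the conjecture with twelve points in $\PP^2_\C$, whose failure set is $\{2\}$ by \cite{DHNSST}. All published counterexamples in characteristic zero that we know of have $h=r=2$; see \cite{SS} for a survey. In odd characteristic $p$, Harbourne and Seceleanu \cite{HS} used all but one of the $\mathbb F_p$-points of $\PP^h$ to obtain failures for further pairs $(h,r)$ tied to $p$, such as $r=(p+h-1)/h$.

Two general restrictions on failure sets are known. The first is the pigeonhole argument behind \cite{HH}; see \cite[Example 8.4.4]{Primer}. The second is the stable Harbourne conjecture, proved recently in \cite{BHM}.

\begin{Theorem}[Hochster and Huneke, 2002]\label{Frob}
In characteristic $p>0$, the set $\Fail(I)$ contains no power of $p$.
\end{Theorem}

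\begin{Theorem}[Bisui, H\`a and Mahato, 2026]\label{stable}
For every radical ideal $I$ in a polynomial ring, the set $\Fail(I)$ is finite.
\end{Theorem}

Grifo \cite[Question 2.9]{Grifo} asked whether a containment $I^{(hm-C)}\subseteq I^m$ persists for all exponents larger than $m$, and proved that it does when the quotient by $I$ is $F$-pure. Harbourne's containment is the case $C=h-1$, where we must exclude the trivial exponent $m=1$.

\begin{ques}[Grifo, 2020]\label{grifo}
If $I^{(hm-h+1)}\subseteq I^m$ for some $m\ge2$, does $I^{(hr-h+1)}\subseteq I^r$ hold for all $r\ge m$?
\end{ques}

A positive answer would make every nonempty failure set an interval starting at $2$. Our first theorem shows that the opposite extreme is true. We write $I_X$ for the homogeneous ideal of a finite set $X\subset\PP^n$; it has big height $n$.

\begin{Theorem}\label{main-1}
Let $n\ge3$. For every $r_0\ge2$, there is a finite set $X\subset\PP^n_\C$ with
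\begin{equation*}
\Fail(I_X)=\{r_0\}.\tag{1}\label{eq1}
\end{equation*}
Moreover, a set $\Sigma$ of positive integers is the failure set of a radical ideal of big height $n$ in some polynomial ring over $\C$ if and only if
\begin{equation*}
\Sigma\text{ is finite and }1\notin\Sigma.\tag{2}\label{eq2}
\end{equation*}
\end{Theorem}

In particular, knowing the containment for any finite list of exponents says nothing about any other exponent $r\ge2$. Our second theorem is the converse of Theorem \ref{Frob}. Here $1=p^0$ counts as a power of $p$.

\begin{Theorem}\label{main-2}
Let $K$ be algebraically closed of characteristic $p>0$, and let $n,r_0\ge2$. There is a finite set $X\subset\PP^n_K$ such that, for $1\le r\le r_0$,
\begin{equation*}
I_X^{(nr-n+1)}\subseteq I_X^r\quad\Longleftrightarrow\quad r\text{ is a power of }p.\tag{3}\label{eq3}
\end{equation*}
\end{Theorem}

Thus Question \ref{grifo} has a negative answer in every characteristic. Taking $n=2$, we also see that the exponent $2r$ in Theorem \ref{ELS} is optimal for points in $\PP^2_K$ exactly when $r$ is not a power of $p$.

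\begin{remark}
We do not determine which finite sets are failure sets in big height two over $\C$. In characteristic $p$, we determine which exponents occur, but not which combinations of them occur.
\end{remark}

Our starting point is a result from a different area. In their work on hyperplane coverings, Huang, Wang and Wang \cite{HWW} extended a theorem of Sauermann and Wigderson \cite{SW} from the Boolean cube to larger grids.

\begin{Theorem}[Huang, Wang and Wang, 2026]\label{HWW}
Let $k\ge2$ and $n\ge k-1$. The least degree of a real polynomial that vanishes to order at least $k$ on $\{0,\ldots,m\}^n\setminus\{0\}$, but not at the origin, is $mn+(m+1)(k-1)-1$.
\end{Theorem}

For $k=1$ the least degree is $mn$, so each further order of vanishing costs only about $1/n$ of the first. For $k=n+1$ the least degree is $2mn+n-1$. Any value below $2mn$ would violate Harbourne's containment for $r=2$, so the punctured grid misses by only $n$ degrees, however large $m$ is. We twist the grid to close this gap, and then follow the plan of \cite{HWW}: interpolate one order at a time, locate the obstruction in the highest layer, and reduce it to one coefficient given by Lagrange inversion. In \cite{HWW} the corresponding coefficient never vanishes. Ours is a complete homogeneous symmetric polynomial $h_m$, defined by
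\[
\sum_{m\ge0}h_m(b)\lambda^m=\prod_{i=1}^n\frac1{1-b_i\lambda},
\]
in parameters $b=(b_1,\ldots,b_n)$ that we are free to choose.

\begin{Theorem}\label{main-3}
Let $n\ge3$ and $b\in\C^n$. Suppose that $\{m:h_m(b)=0\}$ is a finite set of multiples of $n$. Then there is a finite set $X\subset\PP^n_\C$ with
\[
\Fail(I_X)=\{r\ge2:\ h_{n(r-1)}(b)=0\}.
\]
\end{Theorem}

Several other ideas that we use are known. Removing one point from a highly regular set goes back to \cite{BCH,HS}, and testing containments by degrees to \cite{BH}. The Cayley--Bacharach property of zero sets of sections of vector bundles is due to Griffiths and Harris \cite{GH78}. Lemma \ref{sat} is a variant of the regularity bounds in \cite{GGP}. The cyclic tilt in Section \ref{Sec7} resembles that of Hurkens's lattice-free triangle \cite{Hurkens}.

The proofs are arranged as follows. Section \ref{Sec2} deduces Theorem \ref{main-1} from Theorem \ref{main-3} and Lemma \ref{choice}. Section \ref{Sec3} constructs the twisted grid and derives the failures in Theorem \ref{main-3} from Lemmas \ref{interp} and \ref{residue}. Section \ref{Sec4} proves the containment at every other exponent. Section \ref{Sec5} proves Lemma \ref{interp}, and Section \ref{Sec6} proves Lemmas \ref{residue} and \ref{choice}. Section \ref{Sec7} proves Theorem \ref{main-2} by an elementary argument that needs only Lemma \ref{sep} and Theorem \ref{Frob}. Appendix \ref{app} lists explicit examples.

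\section{Separating Forms and Unions of Failure Sets}\label{Sec2}

All failures in this paper are detected by the following observation.

\begin{Lemma}\label{sep}
Let $X\subset\PP^n$ be finite and $P\notin X$. Suppose that every form in $I_X$ of degree less than $\sigma$ vanishes at $P$. If a form $F\in I_X^{(k)}$ has degree less than $r\sigma$ and $F(P)\ne0$, then $I_X^{(k)}\not\subseteq I_X^r$.
\end{Lemma}
\begin{proof}
If $F\in I_X^r$, then $F$ is a sum of products of $r$ forms in $I_X$, each product having degree $\deg F$. Every product has a factor of degree less than $\sigma$, so $F(P)=0$.
\end{proof}

\begin{Lemma}\label{union}
Let $I_1,\ldots,I_j$ be ideals of nonempty finite subsets of $\PP^n_\C$, written in disjoint sets of variables. The intersection $I$ of their extensions to the polynomial ring in all the variables is radical of big height $n$, and $\Fail(I)=\bigcup_i\Fail(I_i)$.
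\end{Lemma}
\begin{proof}
The minimal primes of $I$ are the extensions of those of the $I_i$, and each is generated by $n$ linear forms. Identify the large ring with the tensor product of the small ones. As vector spaces, $I^{(k)}=\bigotimes_i I_i^{(k)}$ and $I^r=\bigotimes_i I_i^r$. For nonzero subspaces, $\bigotimes_i A_i\subseteq\bigotimes_i B_i$ holds exactly when $A_i\subseteq B_i$ for all $i$.
\end{proof}

The next lemma is proved in Section \ref{Sec6}.

\begin{Lemma}\label{choice}
For $n\ge3$ and $m_0\ge1$, there is $b\in\C^n$ such that $h_m(b)=0$ if and only if $m=m_0$.
\end{Lemma}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
For \eqref{eq1}, apply Theorem \ref{main-3} to the vector given by Lemma \ref{choice} with $m_0=n(r_0-1)$. Condition \eqref{eq2} is necessary by Theorem \ref{stable}. It is sufficient for nonempty $\Sigma$ by \eqref{eq1} and Lemma \ref{union}, and the ideal of a single point has empty failure set.
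\end{proof}

\section{Twisted Grids and Degree Bounds}\label{Sec3}

Fix $n\ge3$ and $b$ as in Theorem \ref{main-3}. Let $R=\C[x_0,\ldots,x_n]$, let $P=(1:0:\cdots:0)$, and let $\mathfrak p=(x_1,\ldots,x_n)$. Near $P$ we work in the chart $x_0=1$. The forms
\[
u_0=x_0^{2n},\qquad u_i=x_i^{2n-1}+b_ix_0^{2n-2}x_i\quad(1\le i\le n)
\]
have no common zero in $\PP^n$. They therefore define a vector bundle $E$ of rank $n$, with $\det E=\cO(n)$, by the exact sequence
\begin{equation}\label{defE}
0\longrightarrow\cO(-2n)\xrightarrow{\ u\ }\cO\oplus\cO(-1)^{\oplus n}\longrightarrow E\longrightarrow0.
\end{equation}
Let $e$ be a large integer and put $\cE=E(e)$. Note that $E$ does not depend on $e$. Choose general forms
\[
v_0\in(\mathfrak p^2)_e,\qquad v_i\in x_0^{e-2}x_i+(\mathfrak p^2)_{e-1}\quad(1\le i\le n).
\]
They define a section $s$ of $\cE$. Its zero scheme $Z$ is cut out by the minors $u_iv_j-u_jv_i$, which have degree at most
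\[
d=e+2n-1.
\]
In the chart $x_0=1$ the equations of $Z$ are $v_i=v_0u_i$ for $1\le i\le n$. If $v_0$ were constant and each $v_i$ depended only on $x_i$, they would define an ordinary grid.

Since $v_i-v_0u_i\equiv x_i\pmod{\mathfrak p^2}$, the point $P$ is a simple zero of $s$. At any other point, the value of $s$ ranges over the whole fibre of $\cE$ as $v$ varies. By generic smoothness, $Z$ is finite and reduced, so $|Z|=c_n(\cE)=e^n+O(e^{n-1})$. Set
\[
X=Z\setminus\{P\},\qquad I=I_X,\qquad J=I_Z.
\]
We take $e$ large enough that
\begin{equation}\label{large}
e\ge3n,\qquad d\le\tfrac53e,\qquad |X|\ge\tfrac67d^n.
\end{equation}
Finitely many further lower bounds on $e$ will be imposed, all depending only on $n$ and $b$.

For $k\ge1$, consider the Hermite interpolation map
\[
\psi_{k,D}:R_D\longrightarrow T_{k,D}=\bigoplus_{z\in Z}\cO(D)_z/\fm_z^k\cO(D)_z,
\]
which sends a form to its jets of order less than $k$ on $Z$. We need two facts about it, proved in Sections \ref{Sec5} and \ref{Sec6}. As usual, $[x^\gamma]f$ denotes the coefficient of $x^\gamma$ in $f$.

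\begin{Lemma}\label{interp}
Fix $k\ge1$ and $\delta\in\{0,1\}$. If $e$ is sufficiently large and $D=(k+n-1)e-\delta$, then the cokernel of $\psi_{k,D}$ has dimension at most $\delta$.
\end{Lemma}

\begin{Lemma}\label{residue}
Let $k\ge1$ be arbitrary, let $\gamma\in\Z_{\ge0}^n$ satisfy $\ell=|\gamma|\le k-1$, and let $D=(k+n-1)e-\ell-1$. There is a linear functional $\rho=\sum_{z\in Z}\rho_z$ on $T_{k,D}$ that vanishes on the image of $\psi_{k,D}$ and satisfies
\begin{equation}\label{local}
\rho_P(f)=[x^\gamma]f\cdot[\lambda^{k-1-\ell}]\prod_{i=1}^n(1-b_i\lambda)^{-\gamma_i-1}
\end{equation}
for every germ $f$ of order at least $\ell$ at $P$. If $\gamma=0$, then $\rho\ne0$.
\end{Lemma}

We assume that $e$ is large enough for Lemma \ref{interp} to hold for $k=1$ and for the finitely many $k$ with $h_{k-1}(b)=0$. The following degree bounds hold for all $k$ at once.

\begin{prop}\label{bounds}
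Let $F\in I^{(k)}$ be a nonzero form.
\begin{itemize}
\item[(a)] If $F(P)\ne0$ and $h_{k-1}(b)\ne0$, then $\deg F\ge(k+n-1)e$.
\item[(b)] If $F$ has order less than $k$ at $P$, then $\deg F\ge(k+n-1)e-2(k-1)$.
\item[(c)] In all cases, $\deg F\ge\frac67kd$.
\end{itemize}
\end{prop}
\begin{proof}
If (a) fails, multiply $F$ by a power of $x_0$ to reach degree $(k+n-1)e-1$. Lemma \ref{residue} with $\gamma=0$ then gives $h_{k-1}(b)F(P)=0$, a contradiction.

If (b) fails, multiply $F$ by a power of $x_1$, of exponent at most $k-1$, to make its order at $P$ exactly $k-1$. Then multiply by a power of $x_0$ to reach degree $(k+n-1)e-k$. Lemma \ref{residue} now gives $[x^\gamma]F=0$ whenever $|\gamma|=k-1$, again a contradiction.

For (c), the linear system $J_d$ has no base points outside the finite set $Z$. Hence $n-1$ general members meet the hypersurface $F=0$ in a finite scheme. Each point of $X$ has intersection multiplicity at least $k$, so B\'ezout's theorem gives $d^{n-1}\deg F\ge k|X|$. Now use \eqref{large}.
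\end{proof}

\begin{prop}\label{fail}
If $h_{n(r-1)}(b)=0$, then $r\in\Fail(I)$.
\end{prop}
\begin{proof}
Let $k=n(r-1)+1$ and $D=(k+n-1)e-1=rne-1$, and take $\rho$ from Lemma \ref{residue} with $\gamma=0$. Since $\rho\ne0$, Lemma \ref{interp} shows that the image of $\psi_{k,D}$ is exactly $\ker\rho$. By \eqref{local} we have $\rho_P=0$. Hence some $F\in R_D$ has jet $1$ at $P$ and jet $0$ at every point of $X$.

On the other hand, $h_0(b)=1$, so by Proposition \ref{bounds}(a) every form in $I$ of degree less than $ne$ vanishes at $P$. Lemma \ref{sep} applies with $\sigma=ne$.
\end{proof}

\section{Containment at the Remaining Exponents}\label{Sec4}

This section completes the proof of Theorem \ref{main-3}. We first reduce an element of $I^{(k)}$ modulo $I^r$ until it vanishes to order $r$ at $P$ as well, and then show that the remainder lies in $J^r$.

\begin{Lemma}\label{reduce}
Let $r\ge2$ satisfy $h_{n(r-1)}(b)\ne0$, and let $k=n(r-1)+1$. Every form $F\in I^{(k)}$ is congruent modulo $I^r$ to a form of the same degree in $J^{(r)}$.
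\end{Lemma}
\begin{proof}
Let $D=\deg F$ and let $\ell$ be the order of $F$ at $P$. We may assume $\ell<r$. We claim that
\begin{equation}\label{enough}
D\ge(r-\ell)ne+\ell d.
\end{equation}
Some derivative $F_1$ of $F$ of order $\ell$ is nonzero at $P$, and $F_1\in I^{(k-\ell)}$. Note also that $(n-1)e-d\ge e/3$ by \eqref{large}.

If $h_{k-\ell-1}(b)\ne0$, Proposition \ref{bounds}(a) gives $D\ge(rn-\ell)e$, which implies \eqref{enough}. Otherwise $k-\ell-1$ is a positive multiple of $n$ different from $k-1$. Then $\ell\ge n\ge3$ and $h_{k-\ell-2}(b)\ne0$. Applying Proposition \ref{bounds}(a) to $F_1\in I^{(k-\ell-1)}$ gives $D\ge(rn-\ell-1)e$. This also implies \eqref{enough}, because $\ell((n-1)e-d)\ge e$.

By Lemma \ref{interp} with $k=1$ and $\delta=0$, there is $Q\in I_{ne}$ with $Q(P)\ne0$. The forms $G_i=u_0v_i-u_iv_0\in J_d$, for $1\le i\le n$, are local coordinates at $P$. For $\ell\le|\beta|<r$, the product
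\[
Q^{r-|\beta|}G_1^{\beta_1}\cdots G_n^{\beta_n}\in I^r
\]
has degree at most $D$, by \eqref{enough} and $d\le ne$. Multiply each product by a power of $x_0$ to reach degree $D$. The resulting germs span $\fm_P^\ell/\fm_P^r$. Subtracting a suitable linear combination from $F$ leaves an element of $I^{(r)}\cap\mathfrak p^r=J^{(r)}$.
\end{proof}

We use the following standard estimate; compare \cite[Appendix B]{Laz}. We write $h^q(\mathcal F)=\dim H^q(\PP^n,\mathcal F)$.

\begin{Lemma}\label{chase}
Let $\cdots\to\mathcal F_1\to\mathcal F_0\to\mathcal G\to0$ be a complex of coherent sheaves on $\PP^n$ that is exact outside a finite set, with $\mathcal F_0\to\mathcal G$ surjective. Then $h^q(\mathcal G)\le\sum_{i\ge0}h^{q+i}(\mathcal F_i)$ for $q\ge1$. Moreover, the cokernel of $H^0(\mathcal F_0)\to H^0(\mathcal G)$ has dimension at most $\sum_{i\ge1}h^i(\mathcal F_i)$.
\end{Lemma}
\begin{proof}
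Let $\mathcal K$ be the kernel of $\mathcal F_0\to\mathcal G$, and let $\mathcal G_1\subseteq\mathcal K$ be the image of $\mathcal F_1$. The quotient has finite support, so $h^q(\mathcal K)\le h^q(\mathcal G_1)$ for $q\ge1$. Thus $h^q(\mathcal G)\le h^q(\mathcal F_0)+h^{q+1}(\mathcal G_1)$, and the first claim follows by descending induction on $q$. The cokernel in the second claim embeds in $H^1(\mathcal K)$, so we apply the first claim to $\mathcal G_1$.
\end{proof}

Let $\cJ$ be the ideal sheaf of $Z$, so that $J^{(j)}_D=H^0(\cJ^j(D))$.

\begin{Lemma}\label{sat}
If $j\ge1$ and $D\ge(j+n)d$, then $J^{(j)}_D\subseteq J^j$.
\end{Lemma}
\begin{proof}
The space $V=J_d$ generates $\cJ(d)$. Its Koszul complex gives a complex as in Lemma \ref{chase}, with
\[
\mathcal G=\cJ^j(D),\qquad\mathcal F_i=\textstyle\bigwedge^{i+1}V\otimes\cJ^{j-1}(D-(i+1)d).
\]
For $q\ge2$ we have $H^q(\cJ^{j-1}(t))=H^q(\cO(t))$, which vanishes unless $q=n$ and $t<-n$. The first part of Lemma \ref{chase} and induction on $j$ therefore give $H^1(\cJ^j(D))=0$ for $D\ge(j+n-1)d$. The second part then gives $J^{(j)}_D=V\cdot J^{(j-1)}_{D-d}$ for $D\ge(j+n)d$. Another induction on $j$ finishes the proof.
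\end{proof}

Lemma \ref{sat} suffices for $r\ge3$. The exponent $r=2$ needs a sharper statement.

\begin{Lemma}\label{square}
For sufficiently large $e$, we have $J^{(j)}_D\subseteq J^2$ in each of the following cases:
\begin{itemize}
\item[(i)] $j=2$ and $D\ge(n+\frac32)e$;
\item[(ii)] $j=n+1$ and $3e\le D<(n+\frac32)e$.
\end{itemize}
\end{Lemma}
\begin{proof}
Since $s$ vanishes in codimension $n$, the Buchsbaum--Eisenbud complex \cite{BE} is a resolution
\[
0\to L_{n-1}(\cE^*)\to\cdots\to L_1(\cE^*)\to\Sym^j\cE^*\to\cJ^j\to0.
\]
Here $L_i(\mathcal V)$ is the kernel of $\bigwedge^i\mathcal V\otimes\Sym^j\mathcal V\to\bigwedge^{i-1}\mathcal V\otimes\Sym^{j+1}\mathcal V$, and the last map is evaluation at $s$. We have
\[
L_i(\cE^*)(D)=L_i(E^*)(D-(i+j)e).
\]
For $1\le i\le n-1$, the twist $D-(i+j)e$ is at least $e/2$ in case (i) and at most $-e/2$ in case (ii). The bundles $L_i(E^*)$ do not depend on $e$. By Serre vanishing and Serre duality, $H^i(L_i(\cE^*)(D))=0$ for these $i$ once $e$ is large. By Lemma \ref{chase}, every $F\in J^{(j)}_D$ equals $\Phi(s)$ for some $\Phi\in H^0((\Sym^j\cE^*)(D))$.

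Regard $\Phi$ as a form of degree $j$ on the fibres of $\cE$, and differentiate it $j-2$ times in the direction $s$. After rescaling, we obtain $\Phi'\in H^0((\Sym^2E^*)(D-2e))$ with $\Phi'(s)=F$. In the graded module $\bigoplus_tH^0((\Sym^2E^*)(t))$, the submodule spanned by products of two sections of twists of $E^*$ has the same associated sheaf as the whole module. The two therefore agree for all $t$ beyond a bound that depends only on $E$. Since $D-2e\ge e$, the section $\Phi'$ is a sum of such products. Each factor, evaluated at $s$, is a form vanishing on $Z$. Hence $F\in J^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-3}]
By Proposition \ref{fail}, it remains to consider $r\ge2$ with $h_{n(r-1)}(b)\ne0$. Let $k=n(r-1)+1$, and let $F\in I^{(k)}$ be a nonzero form of degree $D$. We show that $F\in I^r$, using $J\subseteq I$ throughout.

Suppose that $r\ge3$. Then $6k-7(r+n)=(6n-7)r-13n+6\ge5n-15\ge0$. Proposition \ref{bounds}(c) gives $D\ge(r+n)d$, so $F\in I^r$ by Lemmas \ref{reduce} and \ref{sat}.

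Suppose that $r=2$, so $k=n+1$. If $D\ge(n+\frac32)e$, use Lemmas \ref{reduce} and \ref{square}(i). Otherwise $D<(n+\frac32)e\le2ne-2n$, so Proposition \ref{bounds}(b) gives $F\in J^{(n+1)}$. Proposition \ref{bounds}(c) gives $D\ge3e$, and Lemma \ref{square}(ii) applies.
\end{proof}

\section{The Highest Layer of the Interpolation Map}\label{Sec5}

As in \cite{SW,HWW}, we solve the interpolation problem one order at a time. Only the highest order presents an obstruction.

\begin{proof}[\bf Proof of Lemma \ref{interp}]
Filter $T_{k,D}$ by order of vanishing. The components of $s$ are local coordinates at every point of $Z$, so the $j$-th graded piece is $H^0((\Sym^j\cE^*)(D)|_Z)$, for $0\le j\le k-1$. If $\Phi$ is a global section of $(\Sym^j\cE^*)(D)$, then the form $\Phi(s)$ vanishes to order at least $j$ on $Z$, and its class in this piece is $\Phi|_Z$. Hence $\dim\operatorname{coker}\psi_{k,D}$ is at most the sum over $j$ of the dimensions of the cokernels of
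\[
H^0((\Sym^j\cE^*)(D))\longrightarrow H^0((\Sym^j\cE^*)(D)|_Z).
\]
Applying Lemma \ref{chase} to the Koszul complex of $s$, we obtain
\[
\dim\operatorname{coker}\psi_{k,D}\le\sum_{j=0}^{k-1}\sum_{i=1}^n h^i\Bigl(\bigl(\Sym^jE^*\otimes\textstyle\bigwedge^iE^*\bigr)(D-(i+j)e)\Bigr).
\]
Unless $(i,j)=(n,k-1)$, the twist is at least $e-1$, and the term is zero for large $e$ by Serre vanishing. Since $\det E=\cO(n)$, Serre duality identifies the remaining term with $h^0((\Sym^{k-1}E)(\delta-1))$.

Write $\mathcal V=\cO\oplus\cO(-1)^{\oplus n}$. From \eqref{defE} we get the exact sequence
\[
0\to(\Sym^{k-2}\mathcal V)(-2n)\to\Sym^{k-1}\mathcal V\to\Sym^{k-1}E\to0,
\]
whose first term is zero if $k=1$. The first term is a sum of negative line bundles, so it has no $H^0$ or $H^1$ after twisting by $\delta-1$. The second term is the sum of one copy of $\cO$ and negative line bundles. Thus $h^0((\Sym^{k-1}E)(\delta-1))=\delta$.
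\end{proof}

\section{Residues and Lagrange Inversion}\label{Sec6}

We recall the global residue theorem \cite[Chapter 5]{GH}. Let $M$ be a compact complex manifold of dimension $N$, and let $D_1,\ldots,D_N$ be effective divisors with finite intersection. If $\omega$ is a meromorphic $N$-form with poles bounded by $D_1+\cdots+D_N$, then its Grothendieck residues at the points of $D_1\cap\cdots\cap D_N$ sum to zero. The local computation below is the one that underlies the multivariate Lagrange inversion formula \cite{Good}.

\begin{proof}[\bf Proof of Lemma \ref{residue}]
Put $c=e-2n$. Let $M$ be the $\PP^1$-bundle over $\PP^n$ with homogeneous coordinates $x_i,\lambda,\mu$ of bidegrees $(1,0)$, $(c,1)$, $(0,1)$. Its canonical bundle has bidegree $(-n-1-c,-2)$. Define
\[
g_i=\mu v_i-\lambda u_i\qquad(0\le i\le n).
\]
Then $g_0$ has bidegree $(e,1)$, and the other $g_i$ have bidegree $(e-1,1)$.

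Since the $u_i$ have no common zero, $\mu\ne0$ at every common zero of the $g_i$. Where $u_j\ne0$, the divisor $g_j=0$ is the graph $\lambda/\mu=v_j/u_j$, and on this graph the other $g_i$ are the components of $s$. So the divisors $g_i=0$ meet transversally, in exactly one point $\tilde z$ above each $z\in Z$.

For $F\in R_D$, the quotient
\[
\frac{\mu^{k+n-2}F}{g_0^{k-\ell}g_1^{\gamma_1+1}\cdots g_n^{\gamma_n+1}}
\]
has bidegree $(n-1-e,-2)=(-n-1-c,-2)$, so it defines a meromorphic $(n+1)$-form on $M$. Let $\rho_z(F)$ be its residue at $\tilde z$. This is the coefficient of a monomial of degree $k-1$ when $F$ times a fixed unit is expanded in the local coordinates $g_0,\ldots,g_n$. It therefore depends only on the jet of $F$ of order less than $k$ at $z$, and the same formula defines $\rho_z$ on all jets. The residue theorem gives $\sum_z\rho_z(F)=0$.

To compute $\rho_P$, use the chart $x_0=\mu=1$, in which $\tilde P$ is the origin. For $i\ge1$, put
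\[
y_i=g_i=(1-b_i\lambda)x_i+O(|x|^2).
\]
Inverting this system with $\lambda$ as a parameter gives
\[
x_i=\frac{y_i}{1-b_i\lambda}+O(|y|^2),\qquad
\det\frac{\partial x}{\partial y}=\prod_{i=1}^n\frac1{1-b_i\lambda}+O(|y|),\qquad
g_0=-\lambda+O(|y|^2).
\]
We may compute the residue on a torus $|y_i|=\epsilon_1$, $|\lambda|=\epsilon_2$ with $\epsilon_1\ll\epsilon_2$. Integration in $y$ extracts the coefficient of $y^\gamma$ in $f\det(\partial x/\partial y)g_0^{-(k-\ell)}$. If $f$ has order at least $\ell$, only the leading terms contribute, and this coefficient is
\[
[x^\gamma]f\cdot(-\lambda)^{-(k-\ell)}\prod_{i=1}^n(1-b_i\lambda)^{-\gamma_i-1}.
\]
Integration in $\lambda$ gives \eqref{local}, after rescaling $\rho$ by a nonzero constant.

Finally, let $\gamma=0$. The forms $u_1,\ldots,u_n$ have at most $(2n-1)^n$ common zeros. By \eqref{large}, there are $z\in Z$ and $j\ge1$ with $u_j(z)\ne0$. Near $\tilde z$, the curve $g_1=\cdots=g_n=0$ is smooth with local parameter $g_0$. It lies in the graph $g_j=0$, so it maps isomorphically onto a smooth curve germ at $z$. Choose a germ $f$ at $z$ that vanishes to order exactly $k-1$ on this curve. Then $\rho_z(f)\ne0$.
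\end{proof}

It remains to choose parameters for which exactly one of the coefficients $h_m(b)$ vanishes.

\begin{proof}[\bf Proof of Lemma \ref{choice}]
We take $b=(x,1,t,0,\ldots,0)$, so that $h_m(b)$ equals
\[
H_m(x,t)=\sum_{j=0}^mt^j\,\frac{x^{m-j+1}-1}{x-1}.
\]
Let $\zeta$ be a primitive $(m_0+1)$-th root of unity. We have $H_m(\zeta,0)=0$ exactly when $\zeta^{m+1}=1$, and in that case
\[
\partial_xH_m(\zeta,0)=\frac{m+1}{\zeta(\zeta-1)},\qquad\partial_tH_m(\zeta,0)=-\frac1\zeta.
\]
Hence there is a holomorphic function $x(t)$ on a small disc with $H_{m_0}(x(t),t)=0$, $x(0)=\zeta$ and $x'(0)=(\zeta-1)/(m_0+1)$. For $m\ne m_0$, the function $H_m(x(t),t)$ is either nonzero at $t=0$ or has derivative
\[
\frac1\zeta\Bigl(\frac{m+1}{m_0+1}-1\Bigr)\ne0
\]
there. So these functions have only countably many zeros in total, and any other value of $t$ gives the required $b$.
\end{proof}

\section{Reduced Monomials in Positive Characteristic}\label{Sec7}

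We now prove Theorem \ref{main-2}, and reset the notation. The twisted grid here is a finite subgroup of the torus. This lets us work directly with reduced monomials and highest-degree components, as in \cite{HWW}.

Let $n\ge2$, and choose integers $a,e$ with
\begin{equation}\label{ae}
a\ge k_0,\quad p\nmid a,\qquad e\ge(n+1)k_0a,\quad p\mid e,\qquad\text{where }k_0=n(r_0-1)+1.
\end{equation}
Indices are taken modulo $n+1$, and $|\alpha|$ is the sum of the entries of $\alpha$. Define $w:\Z^{n+1}\to\Z^{n+1}$ by
\[
w(m)_i=em_i-am_{i-1}.
\]
Then $|w(m)|=(e-a)|m|$, so $w$ preserves $A=\{\alpha\in\Z^{n+1}:|\alpha|=0\}$. Modulo $p$, the map $w$ is a nonzero multiple of a cyclic shift. Hence $w(A)$ has finite index prime to $p$ in $A$.

Put $z_i=x_i^e/x_{i+1}^a$, so that $x^{w(m)}=z^m$. The torus $x_0\cdots x_n\ne0$ in $\PP^n_K$ has character group $A$. Let $Z$ be its subgroup defined by $z_0=\cdots=z_n$. It has order prime to $p$ and character group $A/w(A)$. Let
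\[
P=(1:\cdots:1),\qquad X=Z\setminus\{P\},\qquad y_i=z_i/z_0-1.
\]
Then $y_0=0$, and $y_1,\ldots,y_n$ are local coordinates at $P$.

A \emph{class of degree $D$} is a coset $C$ of $w(A)$ in $\{\alpha\in\Z^{n+1}:|\alpha|=D\}$. Let $R_C$ be the span of the monomials $x^\alpha$ with $\alpha\in C$ and $\alpha\ge0$. We work in the chart $x_0=1$. The classes of a given degree correspond bijectively to the characters $\chi_C$ of $Z$, and
\begin{equation}\label{equiv}
F(\zeta x)=\chi_C(\zeta)F(x)\qquad(F\in R_C,\ \zeta\in Z).
\end{equation}

\begin{Lemma}\label{lower}
Every form in $I_X$ of degree less than $\sigma=ne+a-n$ vanishes at $P$.
\end{Lemma}
\begin{proof}
Otherwise some form of degree exactly $\sigma-1$ restricts on $Z$ to the indicator function of $P$. Every character occurs in the Fourier expansion of this function, so $R_C\ne0$ for every class $C$ of degree $\sigma-1$. Consider the class
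\[
C=\{(a-1,\ldots,a-1)+w(m):\ |m|=n\},
\]
which has degree $\sigma-1$. If $|m|=n$, then $m$ has both a positive and a nonpositive entry. So $m_{i-1}\ge1$ and $m_i\le0$ for some $i$, which gives $a-1+em_i-am_{i-1}<0$. Thus $R_C=0$, a contradiction.
\end{proof}

Now fix $r\le r_0$ that is not a power of $p$, and put
\[
k=n(r-1)+1\ge3,\qquad D=nre+(r-1)a-n.
\]
Since $r\sigma-D=a-n(r-1)>0$, we have $D<r\sigma$.

\begin{Lemma}\label{normal}
Every class $C$ of degree $D$ has the form $\{\beta+w(m):|m|=k-2\}$, where $\beta_i\ge(k-1)a$ for all $i$.
\end{Lemma}
\begin{proof}
Put $L=(k-1)a$. Add a large multiple of $w(1,\ldots,1)=(e-a,\ldots,e-a)$ to an element of $C$. This gives $\beta$ with all $\beta_i\ge L$ and $C=\{\beta+w(m):|m|=M\}$ for some $M\le k-2$. If $M\le k-3$, then by \eqref{ae},
\[
|\beta|\ge D-(k-3)(e-a)\ge(n+2)e-n\ge(n+1)(L+e).
\]
So some $\beta_i\ge L+e$. Decrease $\beta_i$ by $e$ and increase $\beta_{i+1}$ by $a$. All entries remain at least $L$, and $M$ increases by one. Repeat until $M=k-2$.
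\end{proof}

The highest-degree components are handled by the next lemma. It is the only place where we use that $r$ is not a power of $p$.

\begin{Lemma}\label{top}
Let $H$ be the space of forms of degree $n(r-1)$ in the differences of independent variables $Y_0,\ldots,Y_n$ over $K$. Let $t_0,\ldots,t_n$ be integers with $\sum_it_i\ge(n+1)(r-1)$, and let $H_i\subseteq H$ be spanned by the forms of degree less than $t_i$ in $Y_i$. Then $H=H_0+\cdots+H_n$.
\end{Lemma}
\begin{proof}
By symmetry, assume that $t_0$ is the smallest $t_i$. The products $B_\gamma=\prod_{j=1}^n(Y_j-Y_0)^{\gamma_j}$ with $|\gamma|=n(r-1)$ form a basis of $H$, and $B_\gamma\in H_j$ whenever $\gamma_j<t_j$. So we are done unless some $\gamma$ has $\gamma_j\ge t_j$ for all $j\ge1$. In that case $t_1+\cdots+t_n\le n(r-1)$, so $t_0\ge r-1$. Then all $t_j\ge r-1$, and the only such $\gamma$ is $\gamma^*=(r-1,\ldots,r-1)$.

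It suffices to find an element of $H_0$ in which $B_{\gamma^*}$ has a nonzero coefficient. Let $q$ be the largest power of $p$ dividing $r$, so that $1\le q\le r-1$. The form
\[
(Y_1-Y_0)^{r-1-q}(Y_2-Y_1)^{r-1+q}\prod_{j=3}^n(Y_j-Y_1)^{r-1}
\]
lies in $H_0$. Up to sign, its coefficient of $B_{\gamma^*}$ is
\[
\binom{r-1+q}{q}=[T^q](1-T)^{-r}=[T^q](1-T^q)^{-r/q}=\frac rq,
\]
which is nonzero in $K$.
\end{proof}

\begin{Lemma}\label{jets}
For every class $C$ of degree $D$, the map $R_C\to\cO_P/\fm_P^k$ is surjective.
\end{Lemma}
\begin{proof}
Take $\beta$ from Lemma \ref{normal}, and put $t_i=\lfloor(\beta_{i+1}-e)/a\rfloor+1$. Since $|\beta|=D-(k-2)(e-a)$, we have $\sum_i(\beta_i-e)=(r+k-3)a-n$. Therefore
\[
\sum_it_i\ge\sum_i\frac{\beta_i-e+1}{a}>r+k-3,
\]
and so $\sum_it_i\ge r+k-2=(n+1)(r-1)$.

Let $|m|=k-2$. Since $\beta_j\ge(k-1)a$ for all $j$, the Laurent monomial $x^\beta z^m$ belongs to $R_C$ in each of the following cases:
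\begin{itemize}
\item[(1)] $m\ge0$;
\item[(2)] for some $i$, we have $m_{i+1}=-1$, $m_i<t_i$, and $m_j\ge0$ for all $j\ne i+1$.
\end{itemize}
Indeed, in case (2) the exponent of $x_{i+1}$ is $\beta_{i+1}-e-am_i\ge0$, and all other exponents in both cases are at least $\beta_j-(k-1)a\ge0$.

Divide by $x^\beta z_0^{k-2}$, which is a unit at $P$. The monomials of type (1) give all polynomials of degree at most $k-2$ in $y_1,\ldots,y_n$, and these span $\cO_P/\fm_P^{k-1}$.

Next fix $i$, and let $(\gamma_j)_{j\ne i+1}$ be nonnegative integers with sum $k-1$ and $\gamma_i<t_i$. The expansion of
\[
z_{i+1}^{-1}\prod_{j\ne i+1}(z_j-z_{i+1})^{\gamma_j}
\]
contains only monomials of types (1) and (2). After division by $z_0^{k-2}$, it is congruent to $\prod_{j\ne i+1}(y_j-y_{i+1})^{\gamma_j}$ modulo $\fm_P^k$. Identify $\fm_P^{k-1}/\fm_P^k$ with $H$ by $y_j\mapsto Y_j-Y_0$. For fixed $i$ these products span $H_i$, so by Lemma \ref{top} they together span $\fm_P^{k-1}/\fm_P^k$.
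\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
If $r$ is a power of $p$, the containment in \eqref{eq3} holds by Theorem \ref{Frob}. Otherwise, use Lemma \ref{jets} to choose, for each class $C$ of degree $D$, a form $F_C\in R_C$ with $F_C\equiv1\pmod{\fm_P^k}$. Put $F=\sum_CF_C$. By \eqref{equiv}, for every $\zeta\in Z$,
\[
F(\zeta x)\equiv\sum_C\chi_C(\zeta)\pmod{\fm_P^k}.
\]
The right side is $0$ for $\zeta\ne P$, and it is $|Z|\ne0$ for $\zeta=P$. Thus $F\in I_X^{(k)}$ and $F(P)\ne0$. Since $D<r\sigma$, Lemmas \ref{lower} and \ref{sep} give $I_X^{(k)}\not\subseteq I_X^r$.
\end{proof}

\appendix
\section{Explicit Examples in Positive Characteristic}\label{app}

The map $w$ has determinant $e^{n+1}-a^{n+1}$ on $\Z^{n+1}$ and acts by $e-a$ on $\Z^{n+1}/A$. Hence $|X|=(e^{n+1}-a^{n+1})/(e-a)-1$. Each row below satisfies \eqref{ae} with $r_0=r$, and so gives a set with $I_X^{(k)}\not\subseteq I_X^r$.

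\begin{center}
\begin{tabular}{ccccccccc}
\toprule
$p$&$n$&$r$&$k$&$a$&$e$&$|X|$&$D$&$r\sigma$\\
\midrule
2&2&3&5&5&76&6180&464&465\\
3&2&2&3&4&36&1455&146&148\\
5&3&2&4&4&65&292628&391&392\\
\bottomrule
\end{tabular}
\end{center}

The first row is a set of points in the plane, in characteristic two, for which $I^{(3)}\subseteq I^2$ and $I^{(7)}\subseteq I^4$, while $I^{(5)}\not\subseteq I^3$.

\end{document}
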